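\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\db{\bar\partial}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[One-forms, Vector Fields and Exceptional Sets]
{Holomorphic One-forms, Vector Fields and Exceptional Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective variety $X$, a morphism $f$ from $X$ to an abelian variety $A$, and a birational map from $X$ to a good minimal model. Du, Hao, Li and Wang proved that all 1-forms coming from $A$ vanish somewhere on $X$ as soon as $f$ sends one exceptional component onto a variety of general type. We give a short proof based on classical Hodge theory. It uses neither the Popa--Schnell theorem nor a splitting theorem for minimal models. The main step turns a 1-form without zeros directly into a vector field on the minimal model.
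\end{abstract}
\maketitle

\section{Introduction}

A holomorphic 1-form without zeros imposes strong conditions on the birational geometry of a smooth projective variety (see e.g., \cite{Chu24}, \cite{HK05}, \cite{HWZ24}, \cite{Pie26}, \cite{PS14}). Most known conditions depend only on the birational class. The following theorem of Du--Hao--Li--Wang \cite[Theorem 1.1]{DHLW26} depends on the model, and the purpose of this article is to give it a simpler proof.

\begin{theorem}[=Theorem \ref{thm:main}]\label{intro:main}
Let $X$ be a smooth projective variety, $\mu\colon X\dashrightarrow M$ a birational map to a good minimal model, and $f\colon X\to A$ a morphism to an abelian variety. If $f(Z)$ is of general type for some irreducible component $Z$ of $\Exc(\mu)$, then $f^*\omega$ vanishes at some point of $X$ for each $\omega\in H^0(A,\Omega^1_A)$.
\end{theorem}

The proof in \cite{DHLW26}, which is the only one we know of, rests on two substantial results. The first is the theorem of Popa--Schnell \cite[Theorem 2.1]{PS14}. It was proved with Hodge modules, and later by Villadsen \cite{Vil21} with Simpson's structure theorem for cohomology jump loci. The second is the theorem of Hao--Wang--Zhang \cite[Theorem 1.1]{HWZ24} (compare Church \cite{Chu24}), which splits an abelian factor off an \'etale cover of $M$. Pietig's recent K\"ahler versions of these two results \cite{Pie26} follow the same order. We replace both by the following infinitesimal statement, which has a direct proof.

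\begin{theorem}[=Theorem \ref{thm:field}]\label{intro:field}
Let $X$ be a smooth projective variety birational to a good minimal model $M$. For each holomorphic 1-form $\alpha$ on $X$ without zeros, there is a global vector field $\xi$ on $M$ with $\alpha(\xi)=1$.
\end{theorem}

Here is an outline. Put $n=\dim X$. On a generically finite cover of $X$ we extract roots of pluricanonical forms and obtain a holomorphic $n$-form $\sigma$. As $\alpha$ has no zeros, the $\partial\db$-lemma gives $\sigma=\alpha\wedge\eta$ with $\eta$ holomorphic. When $\eta$ has the least possible norm, the average of $\eta/\sigma$ over the sheets has no poles on $M$, and this average is $\xi$. To deduce Theorem \ref{intro:main}, we show that if $\omega$ restricts to a form with a zero on the smooth locus of $f(Z)$, then $f^*\omega$ has a zero. For a divisor $Z$, this follows by pulling back one local equation of $f(Z)$. No degenerate divisors or families of negative curves, as in \cite[Proposition 2.4]{DHLW26}, are needed. In higher codimension it follows because the flow of $\xi$ preserves $Z$.

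Several ideas are borrowed. The case distinction by codimension, the use of conormal vectors and the flow argument come from \cite{DHLW26}. In particular, the proof of Proposition \ref{prop:small} condenses that of \cite[Theorem 2.9]{DHLW26}. The comparison of Koszul complexes through a root of a pluricanonical form is taken from \cite[Lemma 13.1]{PS14} and goes back to Viehweg--Zuo \cite{VZ01}. Lemmas \ref{lem:GL} and \ref{lem:conormal} are known, and we include their short proofs. The choice of $\eta$ was suggested by the harmonic representatives in Enoki's injectivity theorem and in the hard Lefschetz theorem for semipositive line bundles (\cite{Eno93}, \cite{DPS01}). What we contribute is the proof of Theorem \ref{intro:field} through Lemma \ref{lem:minimal}, and the argument for divisors.

\subsection{Notation and Conventions}\label{sect:notation}

The ground field is $\CC$. The \textit{exceptional set} $\Exc(\mu)$ of a birational map $\mu$ is the complement of the largest open set on which $\mu$ is an open immersion. The smooth locus of $W$ is written $W_{\mathrm{reg}}$. A point counts as a variety of general type. Contraction with a tangent vector $v$ is written $\iota_v$.

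Of a \textit{good minimal model} $M$ we use only that it is a normal projective variety with canonical singularities, and that $mK_M$ is Cartier and globally generated for some $m>0$. A birational map $\mu\colon X\dashrightarrow M$ from a smooth projective variety identifies rational functions, forms and vector fields on $X$ and $M$. We use the following standard facts.
\begin{enumerate}
\item[(a)] Sections of $mK_M$ are regular $m$-canonical forms on $X$. This follows from the definition of canonical singularities.
\item[(b)] Every rational map from $M$ to an abelian variety is a morphism, because $M$ has rational singularities (\cite[Theorem 5.22]{KM98}, \cite[Lemma 8.1]{Kaw85}).
\item[(c)] A vector field on $M_{\mathrm{reg}}$ extends to a derivation of $\cO_M$ by normality. Global derivations form the Lie algebra of $\mathrm{Aut}(M)$ \cite{MO67}, so each has a flow $\Psi_t\in \mathrm{Aut}(M)$, $t\in\CC$.
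\end{enumerate}

\section{Holomorphic 1-forms and vector fields on good minimal models}

\begin{theorem}\label{thm:field}
Let $X$ be a smooth projective variety birational to a good minimal model $M$. For each holomorphic 1-form $\alpha$ on $X$ without zeros, there is a global vector field $\xi$ on $M$ with $\alpha(\xi)=1$.
\end{theorem}

\subsection{Division by a holomorphic 1-form}

The proof needs two lemmas. In both, $Y$ is a compact K\"ahler manifold of pure dimension $n$, possibly disconnected, $\alpha$ is a holomorphic 1-form on $Y$, and $\sigma$ is a holomorphic $n$-form on $Y$. The first lemma is a special case of a degeneration theorem of Green--Lazarsfeld.

\begin{lemma}[{\cite[Proposition 3.7]{GL87}}]\label{lem:GL}
If the class of $\sigma$ in $\HH^n(Y,(\Omega_Y^\bullet,\alpha\wedge))$ is zero, then $\sigma\in\alpha\wedge H^0(Y,\Omega_Y^{n-1})$.
\end{lemma}

\begin{proof}
The hypercohomology is computed by the double complex $\mathcal A$ of smooth forms, with differentials $\alpha\wedge$ and $\db$. Since $\partial\alpha=0$, there are morphisms of double complexes
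\[
\mathcal A\longleftarrow \ker\partial\longrightarrow \ker\partial/\im\partial .
\]
By the $\partial\db$-lemma, $\db$ acts as zero on the last term and both arrows are isomorphisms on $\db$-cohomology \cite[\S 6]{DGMS75}. They are therefore isomorphisms on total cohomology. So the image of $\sigma\in\ker\partial$ in the last term lies in the image of $\alpha\wedge$. In bidegree $(k,0)$ that term is $H^0(Y,\Omega_Y^k)$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $j$ be a holomorphic involution of $Y$ whose fixed locus is a smooth divisor $R$, possibly empty, with globally generated normal bundle $\cN$. Assume that $j^*\alpha=\alpha$, that $j^*\sigma=-\sigma$, and that $\sigma\in H^0(Y,K_Y(-R))$. If the equation $\alpha\wedge\eta=\sigma$ has a solution in $H^0(Y,\Omega_Y^{n-1})$, then it has one in $H^0(Y,\Omega_Y^{n-1}(-R))$.
\end{lemma}

\begin{proof}
Fix a $j$-invariant K\"ahler form $\Theta$. Equip $H^0(Y,\Omega_Y^{n-1})$ and $H^0(Y,K_Y)$ with the Hermitian inner products
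\[
i^{(n-1)^2}\int_Y\Theta\wedge\eta\wedge\bar\eta'
\qquad\text{and}\qquad
i^{n^2}\int_Y\rho\wedge\bar\rho' .
\]
Let $\eta$ be the solution of least norm. It is unique, so $j^*\eta=-\eta$. It is orthogonal to the kernel of $\alpha\wedge$, so it lies in the image of the adjoint map. Thus there is $\rho\in H^0(Y,K_Y)$ such that
\[
\int_Y(\Theta\wedge\eta-\bar\alpha\wedge\rho)\wedge\bar\zeta=0
\qquad\text{for all }\zeta\in H^0(Y,\Omega_Y^{n-1}).
\]
The forms $\bar\zeta$ represent all of $H^{n-1}(Y,\cO_Y)$. By Serre duality there is a smooth $(n,0)$-form $u$ with
\begin{equation}\label{eq:minimal}
\Theta\wedge\eta=\bar\alpha\wedge\rho+\db u .
\end{equation}

The eigenspaces of $j$ give a holomorphic splitting $T_Y|_R=T_R\oplus\cN$. Being anti-invariant, $\eta$ vanishes on $\bigwedge^{n-1}T_R$. This finishes the proof if $n=1$. For $n\geq2$ we must show that $\eta$ also vanishes on $\cN\otimes\bigwedge^{n-2}T_R$.

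Take $v\in H^0(R,\cN)$. For a smooth form $\varphi$ on $Y$, let $c(\varphi)$ be the form on $R$ obtained by restricting $\iota_v\varphi$. The operator $c$ satisfies the graded Leibniz rule. It anticommutes with $\db$, because $v$ is holomorphic. It kills the invariant forms $\Theta$, $\alpha$ and $\bar\alpha$, because $j_*v=-v$. It kills $\sigma$ by hypothesis. Put $\beta=c(\eta)\in H^0(R,\Omega_R^{n-2})$. Applying $c$ to $\alpha\wedge\eta=\sigma$ and to \eqref{eq:minimal}, we obtain on $R$
\[
\alpha\wedge\beta=0,\qquad
\Theta\wedge\beta=-\bar\alpha\wedge c(\rho)-\db c(u).
\]
Wedge the second equation with the closed form $\bar\beta$ and integrate. The conjugate of the first equation and Stokes' theorem give
\[
\int_R\Theta\wedge\beta\wedge\bar\beta=0 .
\]
Hence $\beta=0$. Since the sections $v$ generate $\cN$, the lemma follows.
\end{proof}

\subsection{Construction of the vector field}

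\begin{proof}[Proof of Theorem \ref{thm:field}]
Put $n=\dim X$, and choose nonzero sections $s_0,\dots,s_r$ generating $\cO_M(mK_M)$.

\medskip
\textbf{Step 1. We construct a cover $Y$ and an $n$-form $\sigma$ on it.}

Over a suitable finite extension of $\CC(X)$ we can write $s_i=\tau_i^m$ with rational $n$-forms $\tau_i$. Let $Y_0$ be a smooth projective model of this extension for which the induced maps $p_0\colon Y_0\to X$ and $q_0\colon Y_0\to M$ are morphisms. Let $L=\sum_i\cO_{Y_0}\tau_i$, a subsheaf of the sheaf of rational $n$-forms. A rational function on $Y_0$ is regular wherever its $m$-th power is. This has three consequences:
\begin{itemize}
\item $\tau_i$ generates $L$ over $\{s_i\neq0\}\subseteq M$, so $L$ is a globally generated line bundle;
\item $L=q_0^*K_M$ over $M_{\mathrm{reg}}$;
\item $L\subseteq p_0^*K_X$, by \S\ref{sect:notation}(a).
\end{itemize}
By Bertini's theorem, a general $s\in H^0(Y_0,L^2)$ has a smooth zero divisor. Let $\pi\colon Y\to Y_0$ be the smooth double cover defined by $s$, which may be disconnected if $s$ has no zeros. Let $j$ be its involution and $R$ its ramification divisor, and put $p=p_0\circ\pi$ and $q=q_0\circ\pi$.

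The tautological section $\sigma=\sqrt s$ of $\pi^*L$ has divisor $R$ and satisfies $j^*\sigma=-\sigma$. The normal bundle of $R$ is $\pi^*L|_R$, which is globally generated. Through the inclusions
\[
\pi^*L\subseteq p^*K_X\subseteq K_Y
\]
we regard $\sigma$ as an element of $H^0(Y,K_Y(-R))$.

\medskip
\textbf{Step 2. We find $\eta\in H^0(Y,\Omega_Y^{n-1}(-R))$ with $p^*\alpha\wedge\eta=\sigma$.}

The form $\alpha$ gives a nowhere vanishing section of the vector bundle $p^*\Omega^1_X$. So the Koszul complex
\[
C^\bullet=\bigl(p^*\Omega_X^\bullet\otimes p^*K_X^{-1},\ \alpha\wedge\bigr)
\]
is exact, and $\HH^n(Y,C^\bullet)=0$. Multiplication by $\sigma\in H^0(Y,p^*K_X)$, followed by the natural maps $p^*\Omega_X^k\to\Omega_Y^k$, is a morphism of complexes
\[
C^\bullet\longrightarrow(\Omega_Y^\bullet,\ p^*\alpha\wedge).
\]
It sends the section $1$ of $C^n=\cO_Y$ to $\sigma$. Hence the class of $\sigma$ in hypercohomology is zero. Lemmas \ref{lem:GL} and \ref{lem:minimal} now give $\eta$.

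\medskip
\textbf{Step 3. We descend $\eta/\sigma$ to $M$.}

Let $\nu$ generate $K_M$ on an open set $U\subseteq M_{\mathrm{reg}}$. By Step 1, $\sigma=h\,q^*\nu$, where $h$ is an equation of $R$ in $q^{-1}(U)$. So $\eta/h$ is a regular form on $q^{-1}(U)$, and $p^*\alpha\wedge(\eta/h)=q^*\nu$. Average over the sheets of $q$, setting
\[
\theta=\frac1{\deg q}\Tr_q(\eta/h).
\]
Then $\alpha\wedge\theta=\nu$, and $\theta$ is regular on $U$, as is the trace of any regular form. (Away from a subset of codimension two in $U$, the map $q$ is finite and locally of the form $(y_1,\dots,y_n)\mapsto(y_1^k,y_2,\dots,y_n)$, for which this is immediate.)

Define a vector field $\xi$ on $U$ by $\iota_\xi\nu=\theta$. Multiplying $\nu$ by a unit multiplies $\theta$ by the same unit. So these fields glue on $M_{\mathrm{reg}}$, and they extend to $M$ by \S\ref{sect:notation}(c). Finally, $\alpha(\xi)\,\nu=\alpha\wedge\iota_\xi\nu=\nu$.
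\end{proof}

\begin{remark}
If $X$ is of general type, one may take for $M$ its canonical model \cite{BCHM10}, which has no nonzero vector fields. So Theorem \ref{thm:field} reproves the result of \cite{PS14} that all holomorphic 1-forms on such an $X$ have zeros. We do not use this below.
\end{remark}

\section{Zeros of holomorphic 1-forms and exceptional sets}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety, $\mu\colon X\dashrightarrow M$ a birational map to a good minimal model, and $f\colon X\to A$ a morphism to an abelian variety. If $f(Z)$ is of general type for some irreducible component $Z$ of $\Exc(\mu)$, then $f^*\omega$ vanishes at some point of $X$ for each $\omega\in H^0(A,\Omega^1_A)$.
\end{theorem}

We keep $X$, $\mu$ and $f$ fixed, and put $V=H^0(A,\Omega_A^1)=(T_0A)^*$. The general type hypothesis enters only through the next lemma. Its proof is the usual Lagrangian argument.

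\begin{lemma}[{\cite{Wei11}, \cite[Proposition 3.2]{DHL24}}]\label{lem:conormal}
If $W\subseteq A$ is a subvariety of general type, then the forms $\omega$ that vanish on $T_aW$ for some $a\in W_{\mathrm{reg}}$ are Zariski dense in $V$.
\end{lemma}

\begin{proof}
The conormal bundle $\Lambda$ of $W_{\mathrm{reg}}$ is Lagrangian in $T^*A=A\times V$. Suppose that the closure $S$ of its image in $V$ has codimension $d>0$. A dense open set $\Lambda^\circ\subseteq\Lambda$ is smooth over $S_{\mathrm{reg}}$, with fibres of dimension $d$. Since $\Lambda$ is Lagrangian, the tangent space at every point of the fibre over $\omega$ is the same subspace $(T_\omega S)^\perp\subseteq T_0A$. The closure in $W$ of a component of this fibre is thus stable under translation by $\exp((T_\omega S)^\perp)$. Its stabilizer has dimension at least $d$, so it is a translate of a $d$-dimensional abelian subvariety.

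A dense open subset of $W$ is therefore covered by the closed sets $\{a\mid a+B\subseteq W\}$, where $B$ runs over the countably many nonzero abelian subvarieties of $A$. One of these sets must be $W$. Then $W+B=W$, and $W$ is not of general type \cite[Theorem 10.9]{Ueno75}.
\end{proof}

\subsection{Exceptional divisors}

\begin{proposition}\label{prop:divisor}
Let $Z\subseteq\Exc(\mu)$ be a prime divisor, and put $W=f(Z)$. If $\omega\in V$ and $f^*\omega$ has no zeros, then $\omega|_{T_aW}\neq0$ for all $a\in W_{\mathrm{reg}}$.
\end{proposition}

\begin{proof}
Suppose that $\omega|_{T_aW}=0$. Then there is a regular function $h$ on a neighbourhood $U$ of $a$ in $A$ that vanishes on $W$ and satisfies $dh(a)=\omega(a)$. At each point of $f^{-1}(a)$ we have $d(h\circ f)=f^*\omega\neq0$. So on $f^{-1}(U)$ we can write
\[
\operatorname{div}(h\circ f)=Z+D,\qquad D\geq0,
\]
and this divisor is smooth along $f^{-1}(a)$. In particular, $Z\cap D\cap f^{-1}(a)=\emptyset$.

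Let $X\xrightarrow{g}T\to A$ be the Stein factorization of $f$, and choose $b\in g(Z)$ above $a$. The fibre $g^{-1}(b)$ is connected, lies in $Z\cup D$ and meets $Z$. Hence it misses $D$. As $g$ is proper, $\operatorname{div}(h\circ f)=Z$ over some open neighbourhood $T^\circ$ of $b$.

The map $f_M=f\circ\mu^{-1}$ is a morphism by \S\ref{sect:notation}(b). Since $M$ is normal and $T$ is finite over $A$, the map $g\circ\mu^{-1}\colon M\to T$ is a morphism too, and it is surjective. The function $h\circ f_M$ vanishes on its fibre over $b$. It therefore vanishes along a prime divisor $E\subset M$ that meets the preimage of $T^\circ$.

At the generic point of $E$, the variety $M$ is smooth and $\mu^{-1}$ is defined. Some section of $mK_M$ does not vanish there, and by \S\ref{sect:notation}(a) it is the pullback of a regular $m$-canonical form on $X$. So the birational map $\mu^{-1}$ is \'etale, hence an open immersion, near that point. The strict transform of $E$ is thus a prime divisor of $X$ not contained in $\Exc(\mu)$. It meets $g^{-1}(T^\circ)$ and $h\circ f$ vanishes along it, so it equals $Z$. This contradicts $Z\subseteq\Exc(\mu)$.
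\end{proof}

\subsection{Exceptional components of higher codimension}

\begin{proposition}\label{prop:small}
Let $Z$ be an irreducible component of $\Exc(\mu)$ with $\codim_XZ\geq2$, and put $W=f(Z)$. If $\omega\in V$ and $f^*\omega$ has no zeros, then $\omega|_{T_aW}\neq0$ for all $a\in W_{\mathrm{reg}}$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:field} to $f^*\omega$ to get a vector field $\xi$ on $M$, with flow $\Psi_t$. With $f_M=f\circ\mu^{-1}$ as above, the regular map $df_M(\xi)\colon M\to T_0A$ is a constant $v$, and $\omega(v)=1$. Let $X^\circ$ be the complement in $X$ of the other components of $\Exc(\mu)$. The field $\xi$ is regular on $X^\circ-Z$, hence on $X^\circ$ by Hartogs' theorem, and $df(\xi)=v$ there.

Take $z\in Z\cap X^\circ$. The local flow $\Phi_t(x)\in X^\circ$ of $\xi$ is defined for $t$ in a disc $\Delta$ and $x$ in a ball $B$ around $z$. We have
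\begin{equation}\label{eq:flow}
\mu(x)=\Psi_{-t}\bigl(\mu(\Phi_t(x))\bigr)
\qquad\text{whenever } x\notin Z\text{ and }\Phi_t(x)\notin Z .
\end{equation}
Indeed, these pairs $(t,x)$ form the complement of a proper analytic subset of $\Delta\times B$, which is connected. Both sides are holomorphic on it, and they agree near $\{0\}\times(B-Z)$ by uniqueness of flows.

Suppose that $\Phi_t(z)\notin Z$ for some $t\in\Delta$. Then the right side of \eqref{eq:flow} extends $\mu$ to an analytic open embedding near $z$. So both projections from the graph of $\mu$ are quasi-finite at the point above $z$. By Zariski's main theorem, $\mu$ is an open immersion near $z$, contrary to $z\in\Exc(\mu)$.

Therefore $f(z)+\exp(tv)=f(\Phi_t(z))$ lies in $W$ for all $t\in\Delta$. By analytic continuation, $f(z)+\exp(\CC v)\subseteq W$. The points $f(z)$ are dense in $W$, so $W+\exp(\CC v)=W$. Thus $v\in T_aW$ for every $a\in W_{\mathrm{reg}}$, and $\omega(v)=1$ gives the claim.
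\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $W=f(Z)$. Since $X$ is projective, the set of $\omega\in V$ for which $f^*\omega$ has a zero is Zariski closed. By Propositions \ref{prop:divisor} and \ref{prop:small}, it contains every $\omega$ that vanishes on $T_aW$ for some $a\in W_{\mathrm{reg}}$. By Lemma \ref{lem:conormal}, it is all of $V$.
\end{proof}

\begin{thebibliography}{DHLW26}

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Chu24]{Chu24} B. Church, \emph{Nowhere vanishing 1-forms on varieties admitting a good minimal model}, arXiv:2410.22753.

\bibitem[DGMS75]{DGMS75} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. 29 (1975).

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001).

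\bibitem[DHLW26]{DHLW26} J. Du, F. Hao, H. Li and Z. Wang, \emph{Geometry of holomorphic one-forms on smooth projective varieties}, arXiv:2606.08185.

\bibitem[DHL24]{DHL24} Y. Dutta, F. Hao and Y. Liu, \emph{Generic vanishing, 1-forms, and topology of Albanese maps}, Math. Z. 306 (2024), Paper No. 56.

\bibitem[Eno93]{Eno93} I. Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, in: Einstein metrics and Yang--Mills connections, Dekker, 1993.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[HK05]{HK05} C. Hacon and S. Kov\'acs, \emph{Holomorphic one-forms on varieties of general type}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem[HWZ24]{HWZ24} F. Hao, Z. Wang and L. Zhang, \emph{Good minimal models with nowhere vanishing holomorphic 1-forms}, arXiv:2412.12582.

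\bibitem[Kaw85]{Kaw85} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[MO67]{MO67} H. Matsumura and F. Oort, \emph{Representability of group functors, and automorphisms of algebraic schemes}, Invent. Math. 4 (1967).

\bibitem[Pie26]{Pie26} S. Pietig, \emph{Holomorphic 1-forms without zeros on K\"ahler manifolds}, arXiv:2610.40097.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. 179 (2014).

\bibitem[Ueno75]{Ueno75} K. Ueno, \emph{Classification theory of algebraic varieties and compact complex spaces}, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[VZ01]{VZ01} E. Viehweg and K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001).

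\bibitem[Vil21]{Vil21} M. B. Villadsen, \emph{Kodaira dimension and zeros of holomorphic one-forms, revisited}, arXiv:2102.08347.

\bibitem[Wei11]{Wei11} R. Weissauer, \emph{On subvarieties of abelian varieties with degenerate Gauss mapping}, arXiv:1110.0095.

\end{thebibliography}

\end{document}
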